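# Approximating Quickest Transshipments in Almost-Linear Time via Geometric Rate Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Quickest Transshipment Problem, given supplies have to reach given demands in minimum time, subject to arc capacities and transit times. The known exact polynomial algorithms minimize a submodular function on the $k$ terminals, and the known approximation scheme copies the network $\Theta(n/\varepsilon^2)$ times. With many terminals, both approaches take at least quadratic time. We show that, for fixed $\varepsilon$, polylogarithmically many static min-cost flow computations suffice, whatever the number of terminals. Our deterministic algorithm runs in $m^{1+o(1)}/\varepsilon^4$ time, up to logarithmic factors, in networks with $n$ nodes and $m$ arcs. It satisfies a $(1-\varepsilon)$-fraction of every single supply and demand within the optimal time horizon. For a single sink, it yields almost-linear time approximation schemes for the Evacuation Problem, with all supplies met exactly, and for earliest arrival transshipments. In contrast, we prove that exact solutions require $m^{2-o(1)}$ time under the Strong Exponential Time Hypothesis, even for a single sink.

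## 1 Introduction

Flows over time are the standard model for routing problems in which both congestion and travel times matter. A typical example is the evacuation of a city. The road network is large and a constant fraction of its nodes carry supply, so even quadratic running times are a serious obstacle. We refer to [21] for an introduction to the area.

**Maximum Flows Over Time.** Ford and Fulkerson [11] reduce the problem of sending as much flow as possible from one source to one sink by a given deadline to a single static min-cost flow problem. By the work of Chen et al. [6] and van den Brand et al. [5], it can therefore be solved in almost-linear time. This raises the question of how much of that speed survives when there are many terminals with prescribed supplies and demands.

**Quickest Transshipments.** Hoppe and Tardos [13] prove that the minimum time horizon $\theta^*$ needed to satisfy all supplies and demands can be found in polynomial time. After a speed-up by Schlöter and Skutella [19], the extended Discrete Newton Method of Schlöter, Skutella, and Tran [20] reaches the strongly polynomial bound $\tilde O(m^2k^5+m^3k^3+m^3n)$. Kamiyama [15] gives a simpler but slower variant, and Anapolska et al. [2] accelerate the computation of integral solutions.

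All of these algorithms minimize a submodular function whose evaluation is a min-cost flow problem. The minimization algorithms of Lee, Sidford, and Wong [16] and of Ene and Nguyen [8] use $\tilde O(k^2)$ evaluations. With binary search and [5], they determine $\theta^*$ in $k^2m^{1+o(1)}$ time. This is cubic in the evacuation example above.

**Evacuation Problem.** Instances with one sink form the *Evacuation Problem*, for which Kamiyama [14] and Schlöter [18] give specialized Newton methods. In this setting there are *earliest arrival transshipments*, which maximize the amount that has reached the sink at all times simultaneously. Baumann and Skutella [3] compute them in time polynomial in the input and output size. Determining their average arrival time is NP-hard [7].

**Approximation Schemes.** Fleischer and Skutella [9] approximate $\theta^*$ within a factor $1+\varepsilon$ using a condensed time-expanded network with $\Theta(n/\varepsilon^2)$ layers. They also extend this approach to earliest arrival transshipments. The factor $n$ absorbs rounding errors that add up along a path. Since the expanded network has $\Theta(mn/\varepsilon^2)$ arcs, faster static flow algorithms cannot remove this factor.

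| Algorithm | Running time |
|---|---|
| *Exact solution* | |
| Schlöter, Skutella & Tran [20] (strongly polynomial) | $m^2k^5+m^3k^3+m^3n$ |
| binary search for $\theta^*$ with [16] and [5] | $k^2m^{1+o(1)}$ |
| conditional lower bound, this paper | $m^{2-o(1)}$ |
| *Time horizon $(1+\varepsilon)\theta^*$, single source or single sink* | |
| Fleischer & Skutella [9] with [5] | $(mn/\varepsilon^2)^{1+o(1)}$ |
| this paper | $m^{1+o(1)}/\varepsilon^4$ |
| *Approximation, multiple sources and sinks* | |
| [9] with [5]: horizon $(1+\varepsilon)\theta^*$, exact amounts | $(mn/\varepsilon^2)^{1+o(1)}$ |
| this paper: horizon $\theta^*$, amounts within a factor $1-\varepsilon$ | $m^{1+o(1)}/\varepsilon^4$ |

*Table 1: Running times, up to factors polylogarithmic in $m$, $1/\varepsilon$, and the input numbers.*

**Our Contribution.** We give a deterministic algorithm that uses neither submodular function minimization nor time expansion. Throughout, $\varepsilon\in(0,1)$, the input is integral with $\theta^*<\infty$, and $L:=\log(2M/\varepsilon)$, where $M$ is the maximum of $m$ and the absolute values of the input numbers.

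**Theorem 1.** *For the Quickest Transshipment Problem, one can compute a flow over time with time horizon at most $\theta^*$ in which every source sends between $1-\varepsilon$ and $1$ times its supply, and every sink receives between $1-\varepsilon$ and $1$ times its demand. The algorithm solves $O(L^5/\varepsilon^4)$ static min-cost flow problems with $O(m)$ arcs and runs in $m^{1+o(1)}\varepsilon^{-4}L^{O(1)}$ time.*

The error is relative to each terminal's own amount, so small terminals are served as well as large ones. This allows us to leave no supply behind if the time horizon is slightly extended.

**Theorem 2.** *In $m^{1+o(1)}\varepsilon^{-4}L^{O(1)}$ time one can compute a flow over time with time horizon at most $(1+\varepsilon)\theta^*$ in which every source sends exactly its supply and every sink receives between $1-\varepsilon$ and $1+\varepsilon$ times its demand. For a single sink the demand is met exactly, so this is a $(1+\varepsilon)$-approximation algorithm for the Evacuation Problem.*

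Instances with a single source are handled by reversing all arcs. For a single sink, let $p(\xi)$ be the largest amount that can reach the sink by time $\xi$ without exceeding any supply.

**Theorem 3.** *For a single sink, one can compute in $m^{1+o(1)}\varepsilon^{-5}L^{O(1)}$ time a flow over time that exceeds no supply and has delivered at least $(1-\varepsilon)p(\xi)$ by time $\xi$, simultaneously for all $\xi$ with $p(\xi)\ge1$.*

Some approximation is necessary at this speed.

**Theorem 4.** *Assume the Strong Exponential Time Hypothesis and let $\kappa>0$. Then $\theta^*$ can neither be computed in $O(m^{2-\kappa})$ time nor approximated within a factor $1+\varepsilon$ in $m^{1+o(1)}\varepsilon^{-1/2+\kappa}$ time. This holds even for a single sink and polynomially bounded numbers.*

Our algorithms are weakly polynomial and their flows are fractional. They do not improve the running time for exact solutions. For several sources and several sinks, we also leave open whether all supplies *and* all demands can be met exactly by time $(1+\varepsilon)\theta^*$ in almost-linear time.

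The main idea is to sweep through a short sequence of static problems in which the rate limits at the sources fall geometrically while those at the sinks grow geometrically. The optimal solutions can be glued into one flow over time that saturates a whole chain of cuts. Each terminal has an integer label that shifts its limits within the sweep. The amount shipped by a terminal responds to the labels monotonically and in small relative steps. All $k$ labels can therefore be corrected at once.

Several ingredients have earlier roots. The gluing step extends the chain-decomposable lex-max flows of Hoppe and Tardos [13], who switch one terminal at a time and who also use rate limits, chosen by submodular function minimization. The monotonicity argument is that of Topkis [23]. The label updates and their analysis via level sets are modeled on auction algorithms [4] and on the proportional allocation algorithm of Agrawal, Zadimoghaddam, and Mirrokni [1] for matchings. Related scaling methods have been applied to flows over time in time-expanded networks [12].

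## 2 Preliminaries

A network $\mathcal N$ consists of a directed graph $(V,A)$ with $n=O(m)$ nodes, capacities $u\in\mathbb Z_{>0}^A$, transit times $\tau\ge0$, and disjoint nonempty sets $S^+$ of sources and $S^-$ of sinks. We write $K:=S^+\cup S^-$ and $X^\pm:=X\cap S^\pm$ for $X\subseteq K$. We set $C:=1+\sum_a u_a$.

Supplies and demands are given by a function $b$ that is positive on $S^+$ and negative on $S^-$. Terminals with $b(v)=0$ are treated as ordinary nodes. Let $\beta_v:=|b(v)|$. Sums over a set $X$ are written $b(X)$, $\beta(X)$, and so on. We call $b$ *balanced* if $b(K)=0$.

The input of the Quickest Transshipment Problem is balanced and integral. Our subroutines also accept unbalanced $b$ and rational $\tau$, $b$, and $\theta$, provided that $\beta_v\ge1$ for all $v\in K$. In every call, all numbers have $O(L)$ bits when written over a common denominator. We may assume that $1/\varepsilon$ is a power of two.

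A *flow over time* $f$ with time horizon $\theta$ consists of rate functions $f_a:\mathbb R\to[0,u_a]$ that vanish outside $[0,\theta-\tau_a)$. At every time $\xi$, the net outflow rate
$$\operatorname{net}_v(\xi):=\sum_{a\text{ leaving }v}f_a(\xi)-\sum_{a\text{ entering }v}f_a(\xi-\tau_a)$$
must be zero for $v\notin K$, nonnegative at sources, and nonpositive at sinks. For $v\in K$ let $f_v:=|\operatorname{net}_v|$ and $|f|_v:=\int f_v$. Then $|f|(S^+)=|f|(S^-)$.

A *static flow* is a vector $0\le x\le u$ whose net outflows satisfy the same sign conditions. We write $x_s$ for the net outflow of a source, $x_t$ for the net inflow of a sink, and $|x|:=\sum_t x_t$. The letters $s$ and $t$ range over sources and sinks.

For $S\subseteq K$, let $o^\theta(S)$ be the value of a maximum flow over time from $S\cap S^+$ to $S^-\setminus S$ with time horizon $\theta$. The theorem of Ford and Fulkerson [11, 10] states that
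$$o^\theta(S)=\max\{\theta|x|-\tau^Tx:\ x\text{ is a static flow from }S\cap S^+\text{ to }S^-\setminus S\}.\tag{1}$$
Let $d^\theta(S):=o^\theta(S)-b(S)$, and let $\theta^*$ be the least $\theta$ such that $d^\theta(S)\ge0$ for all $S\subseteq K$. For balanced $b$, Klinz's criterion (see [13, 10, 21]) says that all supplies and demands can be satisfied within time $\theta$ if and only if $\theta\ge\theta^*$.

**Observation 1.** *Let $\gamma\ge0$ and $\lambda\ge1$. Then*

*(i) $o^\theta(S)\le o^{\theta+\gamma}(S)\le o^\theta(S)+\gamma C$;*

*(ii) $o^{\lambda\theta}(S)\ge\lambda\,o^\theta(S)$;*

*(iii) if $\theta^*$ is finite, then $1/C\le\theta^*\le\bar\theta:=\beta(S^+)+\sum_a\tau_a$.*

*Proof.* Parts (i) and (ii) follow from (1), since $0\le|x|<C$ and $\tau^Tx\ge0$. The lower bound in (iii) follows from $\theta^*C\ge o^{\theta^*}(S^+)\ge1$. For the upper bound, let $b(S)>0$. Since $\theta^*$ is finite, there is a path from $S\cap S^+$ to $S^-\setminus S$. One unit of static flow on this path shows $o^{\bar\theta}(S)\ge\beta(S^+)\ge b(S)$. ∎

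A *cut over time* is a vector $\pi\in[0,\theta]^V$. Its capacity is
$$\operatorname{cap}(\pi):=\sum_{a=(v,w)}u_a\max\{0,\pi_w-\pi_v-\tau_a\}.$$
Flow conservation gives, for every static flow $x$,
$$\theta|x|-\tau^Tx=\sum_{a=(v,w)}x_a(\pi_w-\pi_v-\tau_a)+\sum_sx_s\pi_s+\sum_tx_t(\theta-\pi_t).\tag{2}$$
By (1) and (2),
$$o^\theta(S)\le\operatorname{cap}(\pi)\qquad\text{if $\pi=0$ on $S\cap S^+$ and $\pi=\theta$ on $S^-\setminus S$.}\tag{3}$$

We use two algorithmic results.

- A min-cost flow with integral capacities and demands bounded by $U$ and integral costs bounded by $T$ in absolute value can be computed deterministically in $m^{1+o(1)}\log U\log T$ time [5].
- With dynamic trees [22], a static flow can be decomposed into $O(m)$ paths and cycles in $O(m\log n)$ operations, reporting the value, length, and end nodes of each.

Our flows over time are specified by static flows together with such decompositions and starting times. Listing all paths arc by arc can take $\Theta(nm)$ space, as it does for Ford and Fulkerson's solution. We therefore return the static flows, from which this list can be generated in time nearly linear in its size.

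## 3 From Rate Limits to Flows Over Time

Fix a time horizon $\theta>0$. For *rate limits* $c\in\mathbb R_{\ge0}^K$, consider the min-cost flow problem
$$\mathrm{LP}(c):\qquad\max\{\theta|x|-\tau^Tx:\ x\text{ is a static flow with }x_v\le c_v\text{ for all }v\in K\}.$$
By (2), its dual minimizes $\operatorname{cap}(\pi)+\sum_sc_s\max\{0,\pi_s\}+\sum_tc_t\max\{0,\theta-\pi_t\}$ over $\pi\in\mathbb R^V$. Truncating $\pi$ to $[0,\theta]$ increases no term. The dual is thus to minimize
$$\Phi_c(\pi):=\operatorname{cap}(\pi)+\sum_sc_s\pi_s+\sum_tc_t(\theta-\pi_t)$$
over all cuts over time. A feasible $x$ and a cut $\pi$ are both optimal if and only if, for all arcs $a=(v,w)$ and all terminals,
$$x_a>0\Rightarrow\pi_w\ge\pi_v+\tau_a,\qquad x_a<u_a\Rightarrow\pi_w\le\pi_v+\tau_a,\tag{4}$$
$$x_s<c_s\Rightarrow\pi_s=0,\qquad x_t<c_t\Rightarrow\pi_t=\theta.\tag{5}$$

The function $\Phi_c$ is a sum of affine terms and of convex functions of coordinate differences. It is therefore submodular with respect to the coordinatewise minimum $\wedge$ and maximum $\vee$, and it has a least minimizer $\pi(c)$.

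Given an optimal $x$, conditions (4), (5), and $0\le\pi\le\theta$ form a system of difference constraints. Its least solution $\pi(c)$ is given by single-source shortest path distances, which one further min-cost flow computation provides.

We write $c\preceq c'$ if $c_s\ge c'_s$ for all sources and $c_t\le c'_t$ for all sinks.

**Lemma 5.** *If $c\preceq c'$, then $\pi(c)\le\pi(c')$.*

*Proof.* Let $\pi:=\pi(c)$ and $\pi':=\pi(c')$. Since $\Phi_c$ is submodular and $\Phi_{c'}-\Phi_c$ is nonincreasing,
$$\Phi_c(\pi\wedge\pi')-\Phi_c(\pi)\le\Phi_c(\pi')-\Phi_c(\pi\vee\pi')\le\Phi_{c'}(\pi')-\Phi_{c'}(\pi\vee\pi')\le0.$$
Hence $\pi\wedge\pi'$ minimizes $\Phi_c$. As $\pi$ is the least minimizer, $\pi\le\pi'$. ∎

The next lemma turns a monotone sequence of static problems into one flow over time. Any number of terminals may change their limits in each step.

**Lemma 6.** *Let $c^{j_0}\preceq\dots\preceq c^{j_1}$, where $c^{j_0}$ vanishes on $S^-$ and $c^{j_1}$ vanishes on $S^+$. Let $\pi^j:=\pi(c^j)$. Then $0=\pi^{j_0}\le\dots\le\pi^{j_1}$, and there is a flow over time $f$ with time horizon $\theta$ and the following properties.*

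*(i) For $v\in K$ and $\xi\in[\pi^{j-1}_v,\pi^j_v)$, the rate $f_v(\xi)$ lies between $c_v^{j-1}$ and $c_v^j$. For $\xi\ge\pi_v^{j_1}$ it is zero.*

*(ii) For every $j$,*
$$\operatorname{cap}(\pi^j)=\sum_s\int_{\pi^j_s}^\theta f_s(\xi)\,d\xi-\sum_t\int_{\pi^j_t}^\theta f_t(\xi)\,d\xi.$$

*Given the optimal solutions of the problems $\mathrm{LP}(c^j)$ and their duals, $f$ and all amounts $|f|_v$ can be computed with $O(m\log n)$ operations per index $j$.*

*Proof.* Let $x^j$ be optimal for $\mathrm{LP}(c^j)$. For $j\in\{j_0,j_1\}$, every feasible flow has $|x|=0$, so we may take $x^j=0$. Since $\Phi_{c^{j_0}}(0)=0$, we have $\pi^{j_0}=0$. The cuts increase by Lemma 5.

*Construction.* For $j_0<j\le j_1$, decompose $x^j-x^{j-1}$ into paths and cycles, called the *chains of step $j$*. A chain traverses an arc $a$ forward only if $x^j_a>x^{j-1}_a$, and backward only if $x^j_a<x^{j-1}_a$. Every path leads from a node at which $x^j-x^{j-1}$ has positive net outflow to a node at which it has negative net outflow.

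Suppose a chain moves from $v$ to $w$ along $a$. Let $\tau':=\tau_a$ for a forward move and $\tau':=-\tau_a$ for a backward move. In both cases, (4) gives
$$\pi^{j-1}_w\le\pi^{j-1}_v+\tau'\qquad\text{and}\qquad\pi^j_w\ge\pi^j_v+\tau'.\tag{6}$$
In particular, the signed length of every cycle is zero.

We assign a time $\xi^P_v$ to each node $v$ of each chain $P$ of step $j$, beginning with its first node.

- If $P$ is a path starting at a source $s$, then $x_s^{j-1}<x_s^j\le c_s^j\le c_s^{j-1}$. So $\pi_s^{j-1}=0$ by (5), and we set $\xi^P_s:=0$.
- If $P$ is a path starting at a sink $t$, then $x_t^j<x_t^{j-1}\le c_t^{j-1}\le c_t^j$. So $\pi_t^j=\theta$ by (5), and we set $\xi_t^P:=\theta$.
- If $P$ is a cycle, we pick any of its nodes $v$ and set $\xi_v^P:=\pi_v^{j-1}$.

We continue along $P$ by $\xi_w^P:=\xi_v^P+\tau'$. Induction with (6) shows that
$$\pi_v^{j-1}\le\xi_v^P\le\pi_v^j\qquad\text{for all nodes $v$ of $P$.}\tag{7}$$
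Moreover, $\xi^P_w=\xi^P_v+\tau_a$ for every arc $a=(v,w)$ of $P$, whichever way it is traversed.

Call $P$ *active* at $v$ from time $\xi_v^P$ on. For $a=(v,w)$, let $f_a(\xi)$ be the sum of the values of all chains that use $a$ and are active at $v$ at time $\xi$. Chains traversing $a$ backward are counted negatively.

*Feasibility.* Let $\xi\in[\pi_v^{j-1},\pi_v^j)$. By (7), all chains through $v$ of steps before $j$ are active at $v$, and no chain of a later step is. All chains of step $j$ use an arc in the same direction. Hence $f_a(\xi)$ lies between $x_a^{j-1}$ and $x_a^j$ for each arc $a$ leaving $v$.

For $\xi<0$ no chain is active. For $\xi\ge\pi_v^{j_1}$, and also for $\xi\ge\theta-\tau_a$, all chains using $a$ are active at $v$, so $f_a(\xi)=x_a^{j_1}=0$. Thus $f$ obeys the capacities and the time horizon.

At an inner node of a chain, its two contributions to the net outflow rate begin at the same time and cancel. So flow is conserved outside $K$. At a terminal $v$, the paths of one step either all start or all end. For $\xi\in[\pi_v^{j-1},\pi_v^j)$, the rate sent or received by $v$ therefore lies between $x_v^{j-1}$ and $x_v^j$. From time $\pi_v^{j_1}$ on it is zero. In particular, it has the correct sign.

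*Property (i).* Consider a source $s$ and $\xi\in[\pi_s^{j-1},\pi_s^j)$. Then $\pi_s^j>0$, so $x_s^j=c_s^j$. If $x_s^{j-1}\ge x_s^j$, we get $c_s^j\le f_s(\xi)\le x_s^{j-1}\le c_s^{j-1}$. Otherwise, all paths of step $j$ with an end node at $s$ start there at time $0$, and $f_s(\xi)=x_s^j=c_s^j$.

Now consider a sink $t$ and $\xi\in[\pi_t^{j-1},\pi_t^j)$. Then $\pi_t^{j-1}<\theta$, so $x_t^{j-1}=c_t^{j-1}$. If $x_t^j\ge x_t^{j-1}$, we get $c_t^{j-1}\le f_t(\xi)\le x_t^j\le c_t^j$. Otherwise, all paths of step $j$ with an end node at $t$ start there at time $\theta>\xi$, and $f_t(\xi)=x_t^{j-1}=c_t^{j-1}$.

*Property (ii).* The right-hand side of (ii) equals
$$\sum_{v\in V}\int_{\pi_v^j}^\infty\operatorname{net}_v(\xi)\,d\xi=\sum_{a=(v,w)}\int_{\pi_v^j}^{\pi_w^j-\tau_a}f_a(\xi)\,d\xi,$$
where the last integrals are oriented. Apply (7) at both ends of $a$. A chain using $a$ has $\xi_v^P\le\min\{\pi_v^j,\pi_w^j-\tau_a\}$ if its step is at most $j$, and $\xi_v^P\ge\max\{\pi_v^j,\pi_w^j-\tau_a\}$ otherwise. Hence $f_a=x_a^j$ strictly between the two limits of integration. The sum thus equals $\sum_ax_a^j(\pi_w^j-\pi_v^j-\tau_a)$, which is $\operatorname{cap}(\pi^j)$ by (4).

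Finally, the amounts $|f|_v$ depend only on the values, end nodes, and signed lengths of the paths. Dynamic trees provide these within the stated bound. ∎

## 4 An Algorithm with Geometric Rate Limits

We now choose the limits in Lemma 6 so that every terminal ships almost the right amount. Set
$$\eta:=\varepsilon/32,\qquad\sigma:=3\eta,$$
and let $\delta$ be the largest power of two with $\delta\le\min\{1,\eta/\theta\}$. Define a rounded geometric sequence by $\rho(i):=0$ for $i\le0$, including $i=-\infty$, and
$$\rho(i+1):=\min\bigl\{C,\ \delta\lfloor(1+\eta)\rho(i)/\delta\rfloor+\delta\bigr\}\qquad\text{for }i\ge0.$$
For all $i$,
$$\rho(i)\le\rho(i+1)\le(1+\eta)\rho(i)+\delta.\tag{8}$$
Moreover, $\rho(1)=\delta$ and $\rho(i+1)\ge\min\{C,(1+\eta)\rho(i)\}$. Hence $\rho(i)=C$ for all $i\ge W:=1+\lceil\log_{1+\eta}(C/\delta)\rceil$.

A vector of *labels* $y\in\mathbb Z^K$ defines rate limits
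$$c_s^j(y):=\rho(y_s-j),\qquad c_t^j(y):=\rho(j-y_t)\qquad(j\in\mathbb Z)$$
and cuts $\pi^j(y):=\pi(c^j(y))$. We omit the argument $y$ when it is clear. The limits satisfy $c^{j-1}\preceq c^j$. They do not change below $j_0:=\min_vy_v-W$ or above $j_1:=\max_vy_v+W$. Let $f^y$ be the flow over time that Lemma 6 constructs from $c^{j_0},\dots,c^{j_1}$.

The amounts $|f^y|_v$ may depend on the chosen static flows and their decompositions. We work with estimates that depend on $y$ alone. For $\xi\in[0,\theta)$, let
$$\ell_v(\xi):=\min\{j:\pi_v^j>\xi\},$$
where $\min\emptyset=\infty$. For a sink this number is finite, because $c_t^{j_1}=C$ forces $\pi_t^{j_1}=\theta$ by (5). The *load* of a terminal is
$$g_s(y):=\frac1{\beta_s}\int_0^\theta\rho\bigl(y_s-\ell_s(\xi)\bigr)\,d\xi,\qquad g_t(y):=\frac1{\beta_t}\int_0^\theta\rho\bigl(\ell_t(\xi)-1-y_t\bigr)\,d\xi.\tag{9}$$
These integrals are finite sums that can be read off the cuts $\pi^j$.

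If the integrand at time $\xi$ is $\rho(i)$, then $\rho(i)\le f_v^y(\xi)\le\rho(i+1)$ by Lemma 6 (i). With (8) and $\delta\theta\le\eta\beta_v$, we obtain $g_v\le|f^y|_v/\beta_v\le(1+\eta)g_v+\eta$. In particular,
$$g_v\le|f^y|_v/\beta_v\le g_v+\sigma\qquad\text{whenever }g_v\le2.\tag{10}$$

The *excess* of a terminal is $e_s:=1-g_s$ or $e_t:=g_t-1$. It is positive for a source that sends too little and for a sink that receives too much. Let $R$ be the least integer with $(1+\eta)^R>2\beta(K)$, and set $N:=2WR+1$.

> **Algorithm 1:** Adjusting the rate limits
>
> **Input:** a network $\mathcal N$, supplies and demands $b$, a time horizon $\theta$, and an accuracy $\varepsilon$
>
> **Output:** a flow over time, or *reject*
>
> 1. Set $y:=0$.
> 2. Repeat $N$ times: simultaneously increase by one the labels of all $v$ with $e_v(y)>3\sigma$.
> 3. If $e_v(y)>4\sigma$ for some $v$, reject.
> 4. If $b$ is not balanced, go to Line 7.
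> 5. Repeat $2N$ times: simultaneously increase by one the labels of all $v$ with $e_v(y)>-3\sigma$.
> 6. If $e_v(y)\le-4\sigma$ for some $v$, reject.
> 7. Return $(1-5\sigma)f^y$.

**Theorem 7.** *Algorithm 1 solves $O(L^4/\varepsilon^4)$ min-cost flow problems with $O(m)$ arcs. If it rejects, then $d^\theta(S)<-\eta$ for some $S\subseteq K$. Otherwise it returns a flow over time $f$ with time horizon $\theta$ such that $|f|_v\le\beta_v$ for all terminals and $|f|_s\ge(1-\varepsilon)\beta_s$ for all sources. If $b$ is balanced, then also $|f|_t\ge(1-\varepsilon)\beta_t$ for all sinks.*

The analysis has two parts. Section 4.1 shows that a round of label updates never moves an excess in the wrong direction and never overshoots by more than $\sigma$. A terminal whose excess remains large must therefore have been raised in every round. Section 4.2 shows that, in a feasible instance, the total supply and demand of the terminals above a label threshold then grows geometrically as the threshold is lowered. After $N$ rounds, this would require more supply and demand than there is.

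### 4.1 The Effect of a Label Update

**Lemma 8.** *Let $y'$ arise from $y$ by increasing the labels in $X\subseteq K$ by one, and let $g_v(y)\le2$. Then*
$$e_v(y)-\sigma\le e_v(y')\le e_v(y)\quad\text{if }v\in X,\qquad e_v(y)\le e_v(y')\le e_v(y)+\sigma\quad\text{if }v\notin X.$$

*Proof.* We have $c^{j-1}(y)\preceq c^j(y')\preceq c^j(y)$ for all $j$. By Lemma 5, $\pi^{j-1}(y)\le\pi^j(y')\le\pi^j(y)$. So passing from $y$ to $y'$ increases each finite $\ell_v(\xi)$ by $0$ or $1$, and infinite values stay infinite.

For a source in $X$ or a sink outside $X$, the argument of $\rho$ in (9) therefore increases by $0$ or $1$ at each time $\xi$. For all other terminals it decreases by $0$ or $1$. This gives the claimed directions.

Let $g^-\le g^+$ be the two loads of $v$ under $y$ and $y'$, in increasing order. By (8), $g^+\le(1+\eta)g^-+\eta$. Since $g^-\le2$, we get $g^+-g^-\le3\eta=\sigma$. ∎

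**Lemma 9.** *Throughout Algorithm 1, $e_s>-4\sigma$ for all sources and $e_t\le4\sigma$ for all sinks. In particular, all loads are at most $1+4\sigma\le2$. Moreover:*

*(i) In Line 3, $y_v\ge1$ implies $e_v>2\sigma$, and $e_v>4\sigma$ implies $y_v=N$.*

*(ii) In Line 6, all excesses are at most $4\sigma$. Furthermore, $y_v<2N$ implies $e_v\le-2\sigma$, and $e_v\le-4\sigma$ implies $y_v\le N$.*

*Proof.* Consider a round with threshold $\alpha\in\{3\sigma,-3\sigma\}$ that begins with all loads at most $2$. By Lemma 8, the excess of a raised terminal does not increase and ends above $\alpha-\sigma$. The excess of any other terminal does not decrease and ends at or below $\alpha+\sigma$. Hence the round preserves

- the property $e_v\le\alpha'$, for every $\alpha'\ge\alpha+\sigma$, and
- the property $e_v>\alpha'$, for every $\alpha'\le\alpha-\sigma$.

For $y=0$, each $c^j$ vanishes on all sources or on all sinks. The zero flow is then optimal for every $\mathrm{LP}(c^j)$, so we may take $f^0=0$, and all loads are zero. Thus initially $e_s=1$ and $e_t=-1$. The first statement follows by induction over the rounds.

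A terminal that is raised at least once in Line 2 ends that line with $e_v>2\sigma$. A terminal that is passed over at least once ends it with $e_v\le4\sigma$. This proves (i).

Line 5 begins with all excesses at most $4\sigma$ and preserves this property. It also begins with all labels in $[0,N]$. A terminal with final label below $2N$ is passed over at least once in Line 5, so it ends with $e_v\le-2\sigma$. A terminal with final label above $N$ is raised at least once in Line 5, so it ends with $e_v>-4\sigma$. This proves (ii). ∎

### 4.2 Rejection Implies Infeasibility

Fix labels $y$, write $f:=f^y$, and let $K_i:=\{v\in K:y_v\ge i\}$.

**Lemma 10.** *Let $j\in\mathbb Z$, $X:=K_{j+W}$, and $Y:=K_{j-W}$. Then*
$$d^\theta(X^+\cup Y^-)\le|f|(Y^+)+\beta(Y^-)-\beta(X^+)-|f|(X^-).$$

*Proof.* The sources in $X$ and the sinks outside $Y$ have limit $c_v^j=C$, which no static flow attains. By (5), $\pi^j=0$ on $X^+$ and $\pi^j=\theta$ on $S^-\setminus Y$. Hence $o^\theta(X^+\cup Y^-)\le\operatorname{cap}(\pi^j)$ by (3).

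A source $s\notin Y$ has $c_s^i=0$ for all $i\ge j$. By Lemma 6 (i), it sends nothing from time $\pi_s^j$ on. A sink $t\in X$ has $c_t^i=0$ for all $i\le j$, so it receives nothing before time $\pi_t^j$.

Lemma 6 (ii) applies to every integer $j$, because the cuts do not change outside $[j_0,j_1]$. It yields $\operatorname{cap}(\pi^j)\le|f|(Y^+)-|f|(X^-)$. Subtracting $b(X^+\cup Y^-)=\beta(X^+)-\beta(Y^-)$ completes the proof. ∎

**Lemma 11.** *If $d^\theta(S)\ge-\eta$ for all $S\subseteq K$, then Algorithm 1 does not reject.*

*Proof.* Suppose it rejects in Line 3. By Lemma 9 (i), $K_N\ne\emptyset$ and $e_v>2\sigma$ on $K_1$. By (10), the sources and sinks in $K_1$ satisfy
$$|f|_s\le(1-\sigma)\beta_s\le\frac{\beta_s}{1+\sigma},\qquad|f|_t\ge(1+\sigma)\beta_t.$$
Define weights $\mu_s:=\beta_s$ and $\mu_t:=(1+\sigma)\beta_t$. For $i=0,\dots,R-1$, apply Lemma 10 to $X:=K_{N-2Wi}$ and $Y:=K_{N-2W(i+1)}$. Since $\emptyset\ne X\subseteq Y\subseteq K_1$, we obtain
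$$-\eta\le\frac{\mu(Y)}{1+\sigma}-\mu(X).$$
As $\mu(X)\ge1$, this gives
$$\mu(Y)\ge(1+3\eta)(1-\eta)\mu(X)\ge(1+\eta)\mu(X).\tag{11}$$
Chaining the $R$ inequalities yields $\mu(K)\ge(1+\eta)^R>2\beta(K)$, a contradiction.

Now suppose it rejects in Line 6, so that $b$ is balanced. Write $\bar X:=K\setminus X$. Since $\beta(S^+)=\beta(S^-)$ and $|f|(S^+)=|f|(S^-)$, the bound in Lemma 10 equals
$$\beta(\bar X^+)+|f|(\bar X^-)-|f|(\bar Y^+)-\beta(\bar Y^-).$$
By Lemma 9 (ii), $\bar K_{N+1}\ne\emptyset$ and $e_v\le-2\sigma$ on $\bar K_{2N}$. By (10), the terminals in $\bar K_{2N}$ satisfy $|f|_s\ge(1+\sigma)\beta_s$ and $|f|_t\le\beta_t/(1+\sigma)$.

This time let $\mu_s:=(1+\sigma)\beta_s$ and $\mu_t:=\beta_t$. For $i=0,\dots,R-1$, take $Y:=K_{N+1+2Wi}$ and $X:=K_{N+1+2W(i+1)}$. Then $\emptyset\ne\bar Y\subseteq\bar X\subseteq\bar K_{2N}$, so
$$-\eta\le\frac{\mu(\bar X)}{1+\sigma}-\mu(\bar Y).$$
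As in (11), $\mu(\bar X)\ge(1+\eta)\mu(\bar Y)$. Chaining again gives the contradiction $\mu(K)>2\beta(K)$. ∎

### 4.3 Proofs of Theorem 7 and Theorem 1

*Proof of Theorem 7.* The claim about rejection is Lemma 11. Suppose that Line 7 is reached. All loads are at most $1+4\sigma$ by Lemma 9. The loads of the sources are at least $1-4\sigma$ by Line 3 and Lemma 9 (ii). For balanced $b$, Line 6 ensures the same for the sinks.

By (10), the returned flow satisfies $|f|_v/\beta_v\le(1-5\sigma)(1+5\sigma)\le1$. For terminals with load at least $1-4\sigma$, it satisfies
$$|f|_v/\beta_v\ge(1-5\sigma)(1-4\sigma)\ge1-27\eta\ge1-\varepsilon.$$

Both $W$ and $R$ are in $O(L/\varepsilon)$, so $N\in O(L^2/\varepsilon^2)$. All labels stay in $[0,3N]$. One evaluation of all loads therefore needs the cuts $\pi^j$ for $O(N)$ indices $j$, each at the cost of two min-cost flow computations. There are $3N$ rounds, which gives $O(N^2)=O(L^4/\varepsilon^4)$ computations in total. ∎

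All rate limits are multiples of $\delta$ and at most $C$. The min-cost flow problems thus have $O(L)$-bit data, and each takes $m^{1+o(1)}L^{O(1)}$ time. This bound also covers the remaining work per index $j$.

*Proof of Theorem 1.* Let $\gamma:=\eta/C$. Perform a binary search over the multiples of $\gamma$ between $0$ and $\gamma\lceil\bar\theta/\gamma\rceil$. Maintain a lower end that is zero or rejected by Algorithm 1, and an upper end that is accepted. The initial upper end is accepted by Observation 1 (iii) and Theorem 7. The search does not require acceptance to be monotone in $\theta$.

After $O(L)$ calls, the two ends are $\theta-\gamma$ and $\theta$ for some $\theta$. If $\theta=\gamma$, then $\theta\le1/C\le\theta^*$. Otherwise $d^{\theta-\gamma}(S)<-\eta$ for some $S$. Observation 1 (i) then gives $d^\theta(S)<0$, so $\theta<\theta^*$. In both cases the flow returned for $\theta$ has the required properties. ∎

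The same proof applies to unbalanced $b$ with finite $\theta^*$. Only the lower bound on the amounts received by the sinks is lost.

## 5 Evacuation

### 5.1 Proof of Theorem 2

We set aside a small share of the capacity and use it to ship what Algorithm 1 leaves behind. Let
$$\varepsilon_0:=\varepsilon/8,\qquad\varepsilon_i:=(3/4)^i\varepsilon_0,\qquad\lambda:=\frac1{1-3\varepsilon_0},\qquad\gamma:=\varepsilon_0/C.$$
For a given $\theta\ge\gamma$, the following procedure builds a sum of flows over time with time horizon $\lambda\theta$. It rejects whenever one of its calls to Algorithm 1 does. Let $r_s$ denote the supply of $s$ that has not been shipped yet.

1. Run Algorithm 1 on $(\mathcal N,\lambda b,\lambda\theta)$ with accuracy $\varepsilon_0$, and multiply the result by $1/\lambda$. Afterwards $0\le r_s\le\varepsilon_0\beta_s$ for all sources.

2. For $i=0,1,\dots$, let $Q:=\{s:r_s>\varepsilon_i\beta_s/2\}$. If $Q\neq\emptyset$, run Algorithm 1 with time horizon $\lambda\theta$ and accuracy $1/2$ on the restriction of $b$ to $Q\cup S^-$, treating the other sources as ordinary nodes. Add $\varepsilon_i/2$ times the result. Stop as soon as $r(S^+)\le\varepsilon_0^2\gamma$.

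3. Compute a shortest path forest towards $S^-$. Reject if some source has distance greater than $\theta$. Otherwise, every source $s$ sends $r_s$ along its path, at a constant rate during $[0,\varepsilon_0\theta)$.

Iteration $i$ of Step 2 reduces $r_s$ by an amount in $[\varepsilon_i\beta_s/4,\varepsilon_i\beta_s/2]$ for every $s\in Q$. By induction, $0\le r_s\le\varepsilon_{i+1}\beta_s$ holds for all sources after this iteration. Step 2 thus ends after $O(L)$ iterations.

Step 1 uses at most a $(1-3\varepsilon_0)$-fraction of each capacity. Step 2 uses at most a fraction $\sum_i\varepsilon_i/2=2\varepsilon_0$. The total rate in Step 3 is at most $\varepsilon_0^2\gamma/(\varepsilon_0\theta)\le\varepsilon_0\le\varepsilon_0u_a$, and its flow arrives by time $(1+\varepsilon_0)\theta\le\lambda\theta$. The sum is therefore a flow over time with time horizon $\lambda\theta$, and it ships every supply exactly.

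A sink $t$ receives between $(1-\varepsilon_0)\beta_t$ and $\beta_t$ in Step 1, at most $2\varepsilon_0\beta_t$ in Step 2, and at most $\varepsilon_0\le\varepsilon_0\beta_t$ in Step 3. Its total is within the claimed range. If it is the only sink, it receives the total supply.

The procedure does not reject if $\theta\ge\theta^*$:

- In Step 1, $o^{\lambda\theta}(S)\ge\lambda o^\theta(S)\ge\lambda b(S)$ by Observation 1 (ii).
- In Step 2, the values $d^{\lambda\theta}(S)\geq0$ for $S\subseteq Q\cup S^-$ are the same as in the original instance.
- In Step 3, $o^\theta(\{s\})\ge\beta_s>0$ shows that $s$ is within distance $\theta$ of a sink.

A binary search over the multiples of $\gamma$, as in Section 4.3, thus finds an accepted value $\theta\le\theta^*+\gamma\le(1+\varepsilon_0)\theta^*$. The resulting time horizon is at most
$$\frac{1+\varepsilon_0}{1-3\varepsilon_0}\,\theta^*\le(1+\varepsilon)\theta^*.$$
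In total, $O(L^5/\varepsilon^4+L^6)$ min-cost flow problems are solved. ∎

### 5.2 Proof of Theorem 3

Reversing all arcs and the direction of time exchanges the roles of sources and sinks. For $Q\subseteq S^+$ and $Z\subseteq S^-$, let $o^\theta(Q,Z)$ be the value of a maximum flow over time from $Q$ to $Z$. The condition $d^\theta\ge0$ for the reversed instance reads
$$o^\theta(Q,Z)+\beta(S^+\setminus Q)\ge\beta(Z)\qquad\text{for all }Q\subseteq S^+,\ Z\subseteq S^-.\tag{12}$$
If (12) holds, Algorithm 1 applied to the reversed instance yields a flow over time that exceeds no supply and meets a $(1-\varepsilon)$-fraction of every demand. The binary search of Section 4.3 finds such a flow with a time horizon no larger than the least $\theta$ satisfying (12).

Now let $t$ be the only sink. A flow over time with time horizon $\xi$ ships at most $o^\xi(Q,\{t\})$ out of $Q$. Hence
$$p(\xi)\le o^\xi(Q,\{t\})+\beta(S^+\setminus Q)\qquad\text{for all }Q\subseteq S^+.\tag{13}$$
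Set $\varepsilon_0:=\varepsilon/4$ and $B_0:=0$. Let $1=B_1<\dots<B_h$ be all numbers up to $\beta(S^+)$ of the form $2^q(1+l\varepsilon_0)$, with integers $q\ge0$ and $0\le l<1/\varepsilon_0$. Then $h\in O(L/\varepsilon)$.

For each $i\geq1$, give $t$ the demand $B_i$ and run the reversed binary search with accuracy $\varepsilon_0$. By (13), condition (12) holds for every time horizon $\xi$ with $p(\xi)\ge B_i$. The search therefore returns a time horizon $\theta_i$ with
$$p(\theta_i)\ge(1-\varepsilon_0)B_i,\qquad\text{and}\qquad\theta_i\le\xi\ \text{ whenever }p(\xi)\ge B_i.\tag{14}$$

Let $\Theta:=\max_i\theta_i$. Make $t$ an ordinary node and add sinks $t_1,\dots,t_h$. Sink $t_i$ has demand $(1-\varepsilon_0)(B_i-B_{i-1})$. It is attached by an arc $(t,t_i)$ of capacity $C$ and transit time $\Theta-\theta_i$.

This instance satisfies (12) for $\Theta$. Indeed, let $Z\neq\emptyset$ and let $i$ be the largest index with $t_i\in Z$. By (13) and (14),
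$$o^\Theta(Q,Z)+\beta(S^+\setminus Q)\ge o^{\theta_i}(Q,\{t\})+\beta(S^+\setminus Q)\ge p(\theta_i)\ge(1-\varepsilon_0)B_i\ge\beta(Z).$$
All demands are at least $\varepsilon_0/2$. Multiply all capacities, supplies, and demands by $2/\varepsilon_0$, and run the reversed Algorithm 1 with time horizon $\Theta$ and accuracy $\varepsilon_0$. Scale the result back and restrict it to $\mathcal N$.

Let $p(\xi)\ge1$, and let $i$ be the largest index with $B_i\le p(\xi)$. Then $p(\xi)\le(1+\varepsilon_0)B_i$. For $l\le i$, the flow into $t_l$ reaches $t$ by time $\theta_l$, and $\theta_l\le\xi$ by (14). The amount delivered by time $\xi$ is thus at least
$$(1-\varepsilon_0)^2B_i\ge(1-3\varepsilon_0)p(\xi)\ge(1-\varepsilon)p(\xi).$$
The $h$ binary searches dominate the running time. They solve $O(L^6/\varepsilon^5)$ min-cost flow problems. ∎

### 5.3 Proof of Theorem 4

In the Orthogonal Vectors Problem we are given $a_1,\dots,a_h,a'_1,\dots,a'_h\in\{0,1\}^\Delta$ and ask whether some $a_i$ is orthogonal to some $a'_j$. For $\Delta=\lceil\log^2h\rceil$ and any $\kappa'>0$, an algorithm with running time $O(h^{2-\kappa'})$ would refute the Strong Exponential Time Hypothesis [24]. We may assume that $a'_1$ is orthogonal to no $a_i$, since this is easily checked.

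We add transit times to the usual three-layer graph of such an instance, as in [17]. There are sources $s_1,\dots,s_h$ with supply $h$ each, nodes $v_1,\dots,v_\Delta$ and $w_1,\dots,w_h$, and one sink $t$. The arcs are

- $(s_i,v_q)$ with capacity $h$ and transit time $h-i$, whenever $a_i(q)=1$;
- $(v_q,w_j)$ with capacity $1$ and transit time $0$, whenever $a'_j(q)=1$;
- $(w_j,t)$ with capacity $1$ and transit time $0$, for every $j$.

The network has $m\in O(h\log^2h)$ arcs, and every source can reach $t$.

If there is no orthogonal pair, each source sends flow at rate $1$ through each $w_j$, starting during $[0,1)$. The flow of $s_i$ uses the last two layers of arcs during $[h-i,h-i+1)$. These intervals are disjoint, so $\theta^*\le h$.

Now let $a_i$ be orthogonal to $a'_j$, let $S:=\{s_1,\dots,s_i\}$, and let $\theta\ge h$. Flow from $S$ cannot enter any arc into $t$ before time $h-i$, and it cannot enter $(w_j,t)$ before time $h-i+1$. Therefore
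$$d^\theta(S)\le h(\theta-h+i)-1-hi=h(\theta-h)-1,$$
which shows that $\theta^*\ge h+1/h$.

Computing $\theta^*$, or approximating it with $\varepsilon=1/(2h^2)$, distinguishes the two cases. The two running times in the theorem would solve Orthogonal Vectors in $h^{2-\kappa+o(1)}$ and $h^{2-2\kappa+o(1)}$ time, respectively, plus the $h^{1+o(1)}$ time needed to build the network. ∎
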